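# Eigenvalue fluctuations of a random permutation in all irreducible representations of the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsou found the limit law of the number of eigenvalues in an arc for an Ewens random permutation in three representations of fixed level $k$. We treat every sequence of irreducible representations of level $k\ge2$, and the actions on $k$-tuples and $k$-subsets, with no restriction on the growth of $k$. For fixed $k$, Tsou's law holds for every shape. Whenever $k\to\infty$, the error in the count on a Diophantine arc, divided by the spectral discrepancy, has a triangular limit law. We also determine the size of the discrepancy. It has a phase transition at $k\asymp\log n$, beyond which it obeys a log-normal law that extends the Erdős–Turán law.

## 1. Introduction

Fix $\theta>0$. Let $\sigma\in\mathfrak S_n$ have the Ewens distribution, which gives a permutation with $K$ cycles probability proportional to $\theta^K$. Let $L_1\ge\dots\ge L_K$ be its cycle lengths and $N=\operatorname{lcm}(L_1,\dots,L_K)$ its order. Put $P_i=L_i/n$, with $P_i=0$ for $i>K$. The sequence $(P_i)$ converges in law to a Poisson–Dirichlet$(\theta)$ sequence $(\mathsf P_i)$, whose finite-dimensional distributions have densities [2].

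For a representation $\rho$ of $\mathfrak S_n$ and $\alpha<\beta\le\alpha+1$, put
$$\Delta(\alpha,\beta)=\frac{\#\{\text{eigenvalues }e^{2\pi i\phi}\text{ of }\rho(\sigma):\ \phi\in(\alpha,\beta]\}}{\dim\rho}-(\beta-\alpha),$$
counting with multiplicity. Let $\operatorname{Disc}=\|\Delta\|_\infty$ be the supremum of $|\Delta|$ over all arcs.

Call $\rho$ *admissible of level $k$* if it is one of the following:

* an irreducible representation $S^\lambda$, with $k=n-\max(\lambda_1,\lambda_1')$;
* the permutation representation on $k$-tuples of distinct points, $k\le n$;
* the permutation representation on $k$-subsets, $k\le n/2$.

Call $(\alpha,\beta)$ *independent* if $1,\alpha,\beta$ are linearly independent over $\mathbb Q$. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. A number $\gamma$ is *Diophantine* if there are $c,C>0$ with $\|q\gamma\|\ge cq^{-C}$ for all integers $q\ge1$. A pair is *Diophantine* if $a\alpha+b\beta$ is Diophantine for every nonzero $(a,b)\in\mathbb Z^2$. Almost every pair is Diophantine, and so is every independent pair of algebraic numbers.

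### Previous results

Level $0$ is trivial. At level $1$ the fluctuations are Gaussian, by Wieand [13] for $\theta=1$ and Ben Arous–Dang [4] in general. Bahier [3] treats mesoscopic arcs at level $1$.

For fixed $k\ge2$ and independent $(\alpha,\beta)$, Tsou [11] treats tuples, subsets and the hook $S^{(n-k,1^k)}$. He shows that the count, centred at its mean and rescaled, has the same limit law as
$$\sum_iP_i^{k-1}(\{L_i\alpha\}-\{L_i\beta\}),$$
and he computes its moments. In [12] he finds the microscopic eigenvalue process for tuples, again with $k$ fixed.

For general $\lambda$, Stembridge [10] gives an exact combinatorial description of the eigenvalues. Guo [6] studies traces and randomized matrix entries in general representations. I know of no earlier limit theorem for the fluctuations of arc counts with $k\to\infty$.

### New results

Throughout, $\rho=\rho_n$ is an arbitrary deterministic sequence of admissible representations of levels $k=k_n\ge2$. The variables $U,V,U_i,V_i$ are independent, uniform on $[0,1]$, and independent of $(\mathsf P_i)$. We write $\ell=\log n$.

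**Theorem 1 (fixed level, every shape).** If $k$ is fixed and $(\alpha,\beta)$ is independent, then
$$n\Delta(\alpha,\beta)\Rightarrow\sum_i\mathsf P_i^{k-1}(U_i-V_i),\qquad n\operatorname{Disc}\Rightarrow\sum_i\mathsf P_i^{k-1}.$$

The first limit is Tsou's law. The main results are the next two theorems.

**Theorem 2 (universality).** Let $k\to\infty$ at any rate. For every Diophantine pair $(\alpha,\beta)$,
$$\Delta(\alpha,\beta)/\operatorname{Disc}\Rightarrow U-V,$$
the law with density $(1-|x|)_+$. If $k=O(\ell)$, independence of $(\alpha,\beta)$ suffices. If $k/\ell\to\infty$, there are independent pairs for which the conclusion fails.

**Theorem 3 (size of the fluctuations).**

(a) If $k\to\infty$ and $k=o(\ell)$, then $n\operatorname{Disc}/P_1^{k-1}\to1$ in probability.

(b) If $k/\ell\to c\in(0,\infty)$, then
$$\frac{\log\operatorname{Disc}}{\ell}\Rightarrow\max_{j\ge1}\big(c\log(\mathsf P_1+\dots+\mathsf P_j)-j\big).$$

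(c) If $k/\ell\to\infty$, then with $t=\log(k/\ell)$,
$$\frac{\log(1/\operatorname{Disc})-\frac\theta2\big(\ell^2-(\ell-t)^2\big)}{\sqrt{\frac\theta3\big(\ell^3-(\ell-t)^3\big)}}\Rightarrow\mathcal N(0,1).$$

(d) If $k\ge n/\ell^{1-\epsilon}$ for a fixed $\epsilon\in(0,1)$, then $N\cdot\operatorname{Disc}\to1$ in probability.

By Theorem 2, parts (b) and (c) also hold with $|\Delta(\alpha,\beta)|$ in place of $\operatorname{Disc}$, for every Diophantine pair. For the regular representation ($n$-tuples) we have $\operatorname{Disc}=1/N$, and (c) becomes the Erdős–Turán law [5, 2].

The proof of Theorem 2 needs the following arithmetic result.

**Theorem 4.** Let $\gamma$ be Diophantine. Let $\mathcal A=\mathcal A_n$ be a deterministic set containing all integers greater than some $y_n=o(n)$. Then $\gamma\operatorname{lcm}\{L_i:L_i\in\mathcal A\}$ modulo $1$ converges in law to the uniform distribution. In particular, so does $\gamma N$.

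### Method and notation

Put $B_d(\alpha,\beta)=\{d\alpha\}-\{d\beta\}$, so that $\|B_d\|_\infty=1$. The function $\Delta$ is a linear combination of the $B_d$ with $d\mid N$. We show that when $k\to\infty$ one term dominates: for suitable random $Q\mid N$ and $A>0$,
$$\big\|\Delta-(A/Q)B_Q\big\|_\infty=o_P(A/Q).\tag{$\star$}$$
We then study the size of $A/Q$ and the distribution of $(Q\alpha,Q\beta)$.

Transposing $\lambda$ multiplies $\rho(\sigma)$ by $\operatorname{sgn}\sigma$, which leaves $\operatorname{Disc}$ unchanged. **In $(\star)$, and until Section 7, we assume $\lambda_1\ge\lambda_1'$.**

We write $w=n/k$, $e(x)=e^{2\pi ix}$ and $D_y=\operatorname{lcm}\{L_i:L_i>y\}$. The Möbius and divisor functions are $\mu$ and $\tau$. "Whp" means with probability tending to $1$. The notation $X=O_P(Y)$ means that $X/Y$ is tight, and $X=o_P(Y)$ means that $X/Y\to0$ in probability. We always take $n$ large.

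## 2. Characters and the spectral measure

Let $\chi$ be the character of $\rho$ and $r=\chi/\dim\rho$. For a function $g$ on the divisors of $N$, define
$$\Delta_g=\sum_{d\mid N}\frac{(\mu*g)(d)}dB_d,\qquad \Pi=\sum_{d\mid N}\frac1d.$$
Then
$$\|\Delta_g\|_\infty\le\Pi\sum_{m\mid N}\frac{|g(m)|}m,\qquad\sum_{m:\ d\mid m\mid N}\frac1m\le\frac\Pi d.\tag{1}$$
If $g(m)=\mathbf 1_{Q\mid m}$, then $\Delta_g=B_Q/Q$.

If $g(m)=r(\sigma^m)$, then $\Delta_g=\Delta$. To see this, let $\nu_d$ be the uniform probability measure on $\frac1d\mathbb Z/\mathbb Z$. Since $\sigma^m$ is conjugate to $\sigma^{\gcd(m,N)}$, the empirical spectral measure has the same Fourier coefficients as $\sum_{d\mid N}(\mu*g)(d)\nu_d$. Also $\nu_d((\alpha,\beta])=\beta-\alpha+B_d/d$.

**Lemma 5.** Let $\pi\in\mathfrak S_n$ have $f$ fixed points, $s=n-f$ moved points, and $\operatorname{cyc}(\pi)$ cycles in total. Put $H(s)=\binom{n-s}k/\binom nk$. The following hold uniformly in $\pi$.

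(i) $|r(\pi)|\le Ce^{-c_0s/w}$, with absolute constants $C,c_0>0$.

(ii) If $k=O(\ell)$, then
$$r(\pi)=\Big(\frac fn\Big)^k+O\bigg(\frac{k^2}n\Big(\frac{\operatorname{cyc}(\pi)+k}n\Big)^{k-1}\bigg).$$

(iii) If $w\to\infty$ and $s\le\min(n/2,w^{3/2})$, then $r(\pi)=H(s)(1+O(w^{-1/2}))$.

Estimates close to (iii) appear in [8, §5]. We include a short proof.

*Proof.* (i) Roichman [9] proved that there are absolute constants $b>0$ and $0<q<1$ such that, for all irreducible representations and large $n$,
$$|r(\pi)|\le\max(\lambda_1/n,\lambda_1'/n,q)^{bs}.$$
The maximum is at most $e^{-(1-q)k/n}$, which gives (i) for $S^\lambda$.

For tuples, $r(\pi)=H(s)\le(1-s/n)^k$. The representation on subsets is $\bigoplus_{j\le k}S^{(n-j,j)}$. The summands with $j\le k/2$ have total dimension $\binom n{\lfloor k/2\rfloor}\ll(3/5)^{k/4}\binom nk$, and Roichman's bound handles the others.

For (ii) and (iii), let $E(\pi)$ count the $\pi$-invariant sets of size at most $k$, other than the sets of $k$ fixed points. We claim that for some $d_0>0$ independent of $\pi$,
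$$\Big|\frac{\chi(\pi)}{d_0}-\binom fk\Big|\le E(\pi).\tag{2}$$
For tuples take $d_0=k!$, and for subsets take $d_0=1$.

For $\lambda=(n-k,\nu)$, expanding the Jacobi–Trudi determinant along its first row gives the classical identity $s_\lambda=\sum_i(-1)^ih_{n-k+i}s_{\nu/(1^i)}$. In terms of characters,
$$\chi(\pi)=\sum_i(-1)^i\sum_{\pi S=S,\ |S|=k-i}\chi^{\nu/(1^i)}(\pi|_S).$$
Each skew character here has degree at most $\dim S^\nu$. So (2) holds with $d_0=\dim S^\nu$.

Taking $\pi=1$ in (2) gives $\dim\rho=d_0\binom nk(1+O(1/w))$ when $w\to\infty$.

(ii) Every set counted by $E(\pi)$ is a union of at most $k-1$ cycles. Hence $E(\pi)\le(\operatorname{cyc}(\pi)+k)^{k-1}/(k-1)!$. Combine this with $|x^k-k!\binom xk|\le k^2x^{k-1}$ for $x=f$ and $x=n$.

(iii) Put $x=k/(f-k)\le4/w$, so that $\binom f{k-i}\le x^i\binom fk$. There are at most $s/2$ nontrivial cycles. An invariant set of size at most $k$ that contains $j$ of them has at most $k-2j$ fixed points. Therefore
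$$\binom fk+E(\pi)\le\binom fk\frac{(1+x^2)^{s/2}}{1-x}=\binom fk\big(1+O(w^{-1/2})\big).\qquad\square$$

## 3. Cycle lengths

We use three standard facts about the Ewens distribution [1, 2]. Put $\omega(a)=\Gamma(a+\theta)/a!\asymp(a+1)^{\theta-1}$.

**(F1)** List the cycles in order of their least elements. Let $X_1,X_2,\dots$ be their lengths, and put $n_i=n-X_1-\dots-X_i$. Given $X_1,\dots,X_i$, the remaining cycles are those of an Ewens permutation of $n_i$ points, and
$$\mathbb P(X_i=x\mid n_{i-1}=m)=\frac\theta m\frac{\omega(m-x)}{\omega(m)},\qquad1\le x\le m.\tag{3}$$
Equivalently, each $a\in\{0,\dots,n-1\}$ belongs to $\{n_1,n_2,\dots\}$ independently, with probability $\theta/(\theta+a)$.

**(F2)** (Watterson's formula.) For $a_1+\dots+a_j\le n$, the expected number of ordered $j$-tuples of distinct cycles with lengths $a_1,\dots,a_j$ is
$$\frac{\theta^j}{a_1\cdots a_j}\frac{\omega(n-a_1-\dots-a_j)}{\omega(n)}.$$

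**(F3)** (Feller coupling.) The numbers $C_a$ of $a$-cycles can be coupled with independent Poisson variables $Z_a$ of mean $\theta/a$ so that $\mathbb E\sum_{a\le n}|C_a-Z_a|=O(1)$.

The limiting probability of the event $L_1+L_2\le(1-\eta)n$ tends to $1$ as $\eta\to0$. On this event, only bounded ratios of $\omega$ occur in (F2) for $j\le2$. By Markov's inequality, for deterministic $F=F_n\ge0$,
$$\sum_iF(L_i)=O_P\Big(\sum_{a\le n}\frac{F(a)}a\Big),\qquad\sum_{i\ne j}F(L_i,L_j)=O_P\Big(\sum_{a,b\le n}\frac{F(a,b)}{ab}\Big).\tag{4}$$
In particular, for deterministic $x\ge2$,
$$K=O_P(\ell),\qquad\sum_{L_i\le x}L_i=O_P(x),\qquad\sum_{L_i\le x}\log L_i=O_P(\log^2x).$$
Since $\Pi\ll\log\log(3N)$ and $N\le n^K$, we also have $\Pi=O_P(\log\ell)$.

The next lemma is a local form of the comparison between product and least common multiple in the Erdős–Turán theorem. For an interval $I=(x,y]$ with $x>0$, let $h(I)=1+\log(y/x)$. For two such intervals put
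$$G(I,I')=\prod_{i:\ L_i\in I}\gcd\big(L_i,\ \operatorname{lcm}\{L_j:\ j\ne i,\ L_j\in I'\}\big).$$

**Lemma 6.** For deterministic intervals, $\log G(I,I')=O_P\big(h(I)\log(2h(I'))\big)$. If $T$ is a set of cycles with lengths in $I$, and $e_i\mid L_i$ for $i\in T$, then
$$\operatorname{lcm}(e_i:i\in T)\ge G(I,I)^{-1}\prod_{i\in T}e_i.$$

*Proof.* With $\Lambda$ the von Mangoldt function, $\log G(I,I')$ is the sum of $\Lambda(q)$ over pairs $(q,i)$ such that $q$ divides both $L_i\in I$ and the length of another cycle in $I'$. We have $\sum_{a\in I,\ q\mid a}1/a\le h(I)/q$. Use the first bound of (4) for $q\le h(I')$ and the second for larger $q$. The resulting bound is
$$h(I)\sum_{q\le h(I')}\frac{\Lambda(q)}q+h(I)h(I')\sum_{q>h(I')}\frac{\Lambda(q)}{q^2}\ll h(I)\log(2h(I')).$$
For the second assertion, adjoin the $e_i$ one at a time. $\square$

**Lemma 7.** Let $z=\ell/(\log\ell)^2$. Whp every positive integer $q\le z$ divides $D_{n^{1/3}}$. If $y=o(n)$, each fixed $q$ divides $D_y$ whp.

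*Proof.* Let $y=o(n)$, $y_0=\max(4y,\sqrt n)$ and $q\le z$. Suppose $n_{i-1}=m\ge y_0$. By (3), $X_i$ is a multiple of $q$ in $(m/4,m/2]$ with conditional probability at least $c/q$, where $c=c(\theta)>0$. By (F1), whp there are at least $\frac\theta2\log(n/y_0)$ steps with $n_{i-1}\ge y_0$. The probability that there are this many steps and $q\nmid D_y$ is at most $\exp(-c\theta\log(n/y_0)/(2q))$. This proves the second assertion. A union bound over $q\le z$ proves the first. $\square$

## 4. The dominant terms when $k=O(\log n)$

Suppose $k/\ell\to c\in[0,\infty)$. Put
$$\Sigma_j=P_1+\dots+P_j,\qquad M_j=\Sigma_j^k\,n^{-j}.$$
Let $J$ be the least $j\ge1$ maximizing $M_j$, and let $M=M_J$.

We have $M_j\le n^{-j}$ and $\log M_1=O_P(\ell)$, so $J=O_P(1)$. The numbers $c\log(\mathsf P_1+\dots+\mathsf P_j)-j$ almost surely have a unique maximum. Consequently
$$\frac{\log M}\ell\Rightarrow\max_j\big(c\log(\mathsf P_1+\dots+\mathsf P_j)-j\big),\qquad\max_{j\ne J}M_j\le e^{-\sqrt\ell}M\quad\text{whp}.\tag{5}$$
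If $c=0$, then $J=1$ whp.

**Proposition 8.**

(a) If $c=0$, then $\big\|n\Delta-\sum_iP_i^{k-1}B_{L_i}\big\|_\infty=o_P(P_1^k)$.

(b) If $c>0$, then $(\star)$ holds with $Q=\operatorname{lcm}(L_1,\dots,L_J)$ and $A=\Sigma_J^k$. Moreover $\log(A/Q)=\log M+o_P(\ell)$.

*Proof.* Call a cycle *long* if $L_i>n/\ell^5$, and *short* otherwise. Put $\varepsilon=\ell^{-3}$ and $\Xi=\exp((\log\ell)^3)$. Whp $K\ell^{-5}+k/n\le\varepsilon\le P_1$. Also $1/P_1=O_P(1)$, so uniformly in $j$,
$$(\Sigma_j+\varepsilon)^k=(1+o_P(1))\Sigma_j^k,\qquad(\Sigma_j+\varepsilon)^{k-1}=O_P(\Sigma_j^k).\tag{6}$$

Consider families $(e_i)_{i\in T}$, where $T$ is a set of long cycles, $e_i\mid L_i$ and $e_i>n/\ell^5$. There are $O_P(\log\ell)$ long cycles, and at most $\ell^5$ choices for each $e_i$. Together with Lemma 6, this shows that whp
$$\text{there are at most }\Xi\text{ such families, and each has }\operatorname{lcm}(e_i)\ge n^{|T|}/\Xi.\tag{7}$$

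*Step 1: reduction to a tensor power.* Let $g_0(m)=(f(\sigma^m)/n)^k$, where $f$ counts fixed points. We claim that whp
$$\sum_{m\mid N}\frac1m\Big(\frac{\operatorname{cyc}(\sigma^m)+k}n\Big)^{k-1}\le n^{1/2}M.\tag{8}$$
Write $e_i=\gcd(L_i,m)$, so that $\operatorname{cyc}(\sigma^m)=\sum_ie_i$. Let $T=\{i:e_i>n/\ell^5\}$.

If $T\ne\emptyset$, the bracket in (8) is at most $\Sigma_{|T|}+\varepsilon$. Group these $m$ by the family $(e_i)_{i\in T}$. By (1), (6) and (7), they contribute $O_P(\Pi\,\Xi^2M)$.

If $T=\emptyset$, the bracket is at most $P_1$. By (1), $\sum_{m\mid N}\gcd(L_i,m)/m\le\Pi\tau(L_i)$. So these $m$ contribute at most
$$\frac{P_1^{k-2}}n\,\Pi\Big(k+\sum_i\tau(L_i)\Big)=O_P(n^{1/4}M),$$
by the divisor bound and $M\ge P_1^k/n$. This proves (8).

Lemma 5(ii) and (1) now give $\|\Delta-\Delta_{g_0}\|_\infty=o_P(M)$.

*Step 2: analysis of the tensor power.* Sample $k$ independent uniform points of $\{1,\dots,n\}$. Let $\wp(S)$ be the probability, given $\sigma$, that the set of cycles they hit is exactly $S$. Put $d_S=\operatorname{lcm}(L_i:i\in S)$. Then $g_0(m)=\sum_S\wp(S)\mathbf 1_{d_S\mid m}$, and so
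$$\Delta_{g_0}=\sum_S\frac{\wp(S)}{d_S}B_{d_S}.$$
Group the terms by the set $T$ of long cycles in $S$.

For $T=\emptyset$, bound $d_S$ below by the length of the cycle containing the first point. These terms total at most $K\varepsilon^{k-1}/n\le K\varepsilon P_1^{k-2}/n=o_P(M)$.

A given $T\ne\emptyset$ contributes at most
$$\Xi\,n^{-|T|}\Big(\sum_{i\in T}P_i+\varepsilon\Big)^k.\tag{9}$$
By (5)–(7), the nonempty $T$ with $|T|\ne J$ total $O_P(\Xi^2e^{-\sqrt\ell}M)=o_P(M)$.

Suppose $c=0$, so that $J=1$ whp. If $T=\{i\}\ne S$, then one point lies in cycle $i$ and another lies in a short cycle. For each long $i$, these terms total at most $k^2P_i\varepsilon(P_1+\varepsilon)^{k-2}/L_i$. The sum over long $i$ is $O_P(k^2\varepsilon M\log\ell)=o_P(M)$. Only singletons $S=\{i\}$ remain, and these have $\wp(S)/d_S=P_i^{k-1}/n$. This proves (a).

Suppose $c>0$, and let $T_0=\{1,\dots,J\}$. Its cycles are long whp, and $1/(P_J-P_{J+1})=O_P(1)$. Hence whp (9) is at most $\Xi e^{-\sqrt\ell}M$ for every other $T$ of size $J$. These $T$ total $o_P(M)$.

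The sets $S\ne T_0$ with $T=T_0$ have $d_S\ge Q$. Their total probability is at most $(\Sigma_J+\varepsilon)^k-\Sigma_J^k=o_P(A)$. Finally,
$$A\ge\wp(T_0)\ge A-J(\Sigma_J-P_J)^k=(1-o_P(1))A.$$
Since $M\le A/Q\le\Xi M$ whp, (b) follows. $\square$

## 5. The dominant term when $k/\log n\to\infty$

**Proposition 9.** Suppose $k/\ell\to\infty$. There are deterministic sets $\mathcal A$, containing all integers greater than $w\ell$, such that $(\star)$ holds with $Q=\operatorname{lcm}\{L_i:L_i\in\mathcal A\}$ and some $A>0$. Moreover
$$\log(Q/A)=\log D_{w\ell}+O_P(\ell).\tag{10}$$
If $w\le\ell^{1-\epsilon}$ for a fixed $\epsilon\in(0,1)$, one may take $Q=N$ and $A=1$.

We begin with a tail bound. If $y\to\infty$, then whp
$$\sum_{m\mid N,\ D_y\nmid m}\frac{|r(\sigma^m)|}m\le\frac{C\Pi}N\sum_{x>y}\exp\Big(-\frac{c_0x}w+\log^4x\Big).\tag{11}$$
Indeed, (4) gives $\sum_i\log^{-2}(2L_i)=O_P(1)$. So whp, for all $x>y$, at most $\log^3x$ cycles have length at most $x$, and therefore $N/D_x\le\exp(\log^4x)$. Given $m$, let $x>y$ be the largest cycle length not dividing $m$. Then $D_x\mid m$, and $\sigma^m$ moves at least $x$ points. Lemma 5(i) and (1) give (11).

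### 5.1. The range $w\le\ell^{1-\epsilon}$

Take $\mathcal A=\mathbb N$. By Lemma 7, $D_z=N$ whp. For $x>z$ we have $x/w\ge x^{\epsilon/2}$. Apply (11) with $y=z$, and then (1) with $g(m)=r(\sigma^m)-\mathbf 1_{m=N}$. This gives $\|\Delta-B_N/N\|_\infty=o_P(1/N)$. Also $\log(N/D_{w\ell})=O_P(\log^2(w\ell))$, which gives (10).

For the rest of the section we may therefore assume $w\ge\ell^{1/2}$.

### 5.2. A separation lemma

Put $u=\log w$ and $\zeta=u^{1/4}$. Then $\log\ell\le2u$ and $\Pi=O_P(u)$.

Call a length *small* if it is at most $w/u^5$, *large* if it exceeds $wu^5$, and *medium* otherwise. There are $O_P(\log u)$ medium cycles. Let $D=D_{wu^5}$, and for medium $i$ put
$$v_i=L_i/\gcd(L_i,D).$$

Roughly, requiring $L_i\mid m$ gains a factor $e^{L_i/w}$ in $r(\sigma^m)$ and loses a factor $v_i$ in $1/m$. We choose $\mathcal A$ to select the cycles for which the gain is larger.

* **Case 1: $u\ge(\log\ell)^{6/5}$.** Let $\mathcal A=\{a:a>wu\}$.
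* **Case 2: $u<(\log\ell)^{6/5}$.** Let $a^\sharp$ be the largest divisor of $a$ with no prime factor at most $z$. Let $\mathcal A=\{a>w/u^5:\ a/w\ge\log a^\sharp\}$.

In both cases $\mathcal A$ contains no small integer, and it contains all integers above $\min(2wu,w\ell)$. Define
$$s^*=\sum_{L_i\notin\mathcal A}L_i,\qquad A=H(s^*),\qquad e^{-\kappa}=1-\frac k{n-s^*}.$$
We have $s^*=O_P(wu)=o_P(n)$. So whp $A>0$ and $\kappa$ is well defined, and
$$\kappa w=1+O_P(u/k+1/w)=1+o_P(1).\tag{12}$$
The ratio $H(s+1)/H(s)=1-k/(n-s)$ decreases in $s$. Hence
$$H(s)\le Ae^{-\kappa(s-s^*)}\ \text{ for all }s,\qquad0\le\log(1/A)\le\kappa s^*=O_P(u).\tag{13}$$

**Lemma 10.** Whp the following hold for every medium cycle $i$.

* If $v_i=1$, then $L_i\in\mathcal A$.
* If $v_i>1$ and $L_i\in\mathcal A$, then $\kappa L_i-\log v_i\ge\zeta$.
* If $L_i\notin\mathcal A$, then $\kappa L_i-\log v_i\le-\zeta$.

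*Proof.* *Case 1.* Apply Lemma 6 with $I$ the medium range and $I'=(1/2,n]$. It gives
$$\sum_{i\text{ medium}}\log\gcd(L_i,D)=O_P(\log u\,\log\ell)=o_P(u).$$
Thus $\log v_i=(1+o_P(1))u$, uniformly over medium $i$.

Choose a deterministic $\eta\to0$ so slowly that $\eta u\ge2\zeta$, and that whp both $|\kappa w-1|$ and $\max_i|u^{-1}\log v_i-1|$ are at most $\eta/10$. By (4), whp no cycle length lies in $[(1-\eta)wu,(1+\eta)wu]$. The assertions follow.

*Case 2.* We first show that whp $v_i=L_i^\sharp$ for all medium $i$. Since $wu^5<n^{1/3}$, Lemma 7 shows that whp all prime powers up to $z$ divide $D$. It is therefore enough to exclude two events:

* a prime power $p^j>z$ with $j\ge2$ divides a medium length;
* a prime $p>z$ divides a medium length and the length of another cycle.

By (4), whp neither occurs, because Mertens' estimates give
$$\log u\,\Big(z^{-1/2}+\sum_{z<p\le\ell}\frac1p+\sum_{p>\ell}\frac\ell{p^2}\Big)\ll\frac{(\log\log\ell)^2}{\log\ell}\to0.$$

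In this case $k>\sqrt n$, so (12) gives $\kappa L_i=L_i/w+o_P(1)$, uniformly over medium $i$. Let $\mathcal E$ be the set of medium integers $a$ with $a^\sharp>1$ and $|a/w-\log a^\sharp|\le2\zeta$. By (4), it remains to show that $\sum_{a\in\mathcal E}1/a\to0$.

Write $a\in\mathcal E$ as $a=gv$ with $v=a^\sharp>z$. Since $\zeta\le(\log\ell)^{0.3}$, we have $a\ge\frac12w\log z$. Also $\log v=u-\log g+O(\log u)$. So for a given $g$, the integer $v$ lies in a fixed interval of length $6\zeta w/g$. If this $g$ occurs at all, then $w/g=vw/a\ge z/u^5\ge\sqrt z$.

By the standard upper bound sieve [7, Ch. 6], an interval of length $X\ge\sqrt z$ contains $O(X/\log z)$ integers with no prime factor at most $z$. Summing over $g$, all of whose prime factors are at most $z$, we get
$$\sum_{a\in\mathcal E}\frac1a\ll\frac1{w\log z}\cdot\frac{\zeta w}{\log z}\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}\ll\frac\zeta{\log z}\to0.\qquad\square$$

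### 5.3. Completion of the proof of Proposition 9

We first check (10). In Case 1, by (4),
$$0\le\log\frac Q{D_{w\ell}}\le\sum_{wu<L_i\le w\ell}\log L_i=O_P\big(u(1+\log(\ell/u))\big)=O_P(\ell).$$
In Case 2, $\log(Q/D_{w\ell})=O_P(\log^2(w\ell))=O_P(\ell)$. Together with (13), this gives (10).

There are $O_P(\log(k/\ell))$ cycles longer than $w\ell$. So (10) also gives
$$\log(Q/A)=O_P\big(\ell\log(k/\ell)\big)=o_P(k).\tag{14}$$

Let $g(m)=r(\sigma^m)-A\mathbf 1_{Q\mid m}$. By (1), it suffices to prove
$$\sum_{m\mid N}\frac{|g(m)|}m=o_P\Big(\frac A{uQ}\Big).\tag{15}$$
Let $s(m)$ be the number of points moved by $\sigma^m$. If $Q\mid m$, then $D\mid m$ and $s(m)\le s^*$. So whp $g(m)=r(\sigma^m)$ whenever $D\nmid m$ or $s(m)>n/2$.

*Terms with $s(m)>n/2$.* By Lemma 5(i), they total at most $C\Pi e^{-c_0k/2}$. This is negligible by (14).

*Terms with $D\nmid m$.* For $x>wu^5$ we have $\log^4x=o(x/w)$ uniformly. By (11), these terms total $O_P(\Pi we^{-c_0u^5/2}/N)$. This is negligible, because $N\ge Q$ and $\log(1/A)=O_P(u)$.

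*The remaining terms.* Here $D\mid m$ and $s(m)\le n/2$. Only small and medium cycles are moved. Their total length is $O_P(wu^5)$, so whp Lemma 5(iii) applies to all these $m$.

Let $S=S(m)$ be the set of medium $i$ with $L_i\mid m$. Let $S^*$ be the set of medium $i$ with $L_i\in\mathcal A$. The small cycles have total length $O_P(w/u^5)$. Hence, uniformly in $m$,
$$s(m)=s^*+\sum_{i\in S^*\setminus S}L_i-\sum_{i\in S\setminus S^*}L_i-s_0(m),\qquad0\le s_0(m)\le O_P(w/u^5).\tag{16}$$

If $S=S^*$, then $Q\mid m$ and $A\le H(s(m))\le Ae^{\kappa s_0(m)}$. Thus $g(m)=O_P(Au^{-5})$ uniformly. By (1), these terms total $O_P(u^{-4}A/Q)$.

If $S\ne S^*$, then (13) and (16) give, whp and uniformly,
$$|g(m)|\ll A\exp\Big(-\kappa\sum_{S^*\setminus S}L_i+\kappa\sum_{S\setminus S^*}L_i\Big).$$
This bound also covers the term $A\mathbf 1_{Q\mid m}$, which vanishes unless $S\supset S^*$.

Such an $m$ is a multiple of $Q_S=D\operatorname{lcm}(v_i:i\in S)$, and $Q=Q_{S^*}$. Let $G=G(I,I)$, with $I$ the medium range. Lemma 6 gives $\log G=O_P(\log^2u)$ and
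$$\frac Q{Q_S}\le G\prod_{S^*\setminus S}v_i\prod_{S\setminus S^*}v_i^{-1}.$$

An index with $v_i=1$ lies in both $S$ and $S^*$. By Lemma 10 and (1), the terms with a given $S$ therefore total $O(\Pi Ge^{-\zeta|S\triangle S^*|}A/Q)$. Whp there are at most $u$ medium cycles, so
$$\sum_{S\ne S^*}e^{-\zeta|S\triangle S^*|}\le(1+e^{-\zeta})^u-1\ll ue^{-\zeta}.$$
Since $u^2\Pi Ge^{-\zeta}=o_P(1)$, this proves (15). $\square$

## 6. Equidistribution

### 6.1. Boundedly many cycles

Let $\varsigma\in\{0,1\}$ be the parity of $\sigma$. The next lemma is similar to results used by Tsou in [12].

**Lemma 11.** Fix $j$, and let $\Phi(x_1,\dots,x_j)$ be one of the following:

* $e(\gamma_1x_1+\dots+\gamma_jx_j)$, with some $\gamma_i$ irrational;
* $e(\gamma\operatorname{lcm}(x_1,\dots,x_h))$, with $1\le h\le j$ and $\gamma$ irrational.

If $F$ is bounded and almost everywhere continuous, and $a\in\{0,1\}$, then
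$$\mathbb E\big[\Phi(L_1,\dots,L_j)F(P_1,\dots,P_j)\mathbf 1_{\varsigma=a}\big]\to0.$$

*Proof.* We first show that $\Phi$ has mean $o(1)$ on the integer points of $n\mathcal B$, for every fixed box $\mathcal B\subset(0,1)^j$. This is clear for the linear phase.

For the second phase, the ratio $x_1\cdots x_h/\operatorname{lcm}(x_1,\dots,x_h)$ is determined by the pairwise gcds. Outside a set of proportion $O_{j,\mathcal B}(1/R)$, these gcds are all at most $R$. They are then determined by the residues of the $x_i$ modulo $R!$. On each residue class, outside the exceptional set, $\Phi$ therefore equals $e(\gamma x_1\cdots x_h/G)$ for a fixed integer $G$. This has mean $o(1)$ on the class, by Weyl's equidistribution theorem for polynomials in several variables. Now let $R\to\infty$.

Next, for a large fixed $m$, the $j$ largest of $X_1,\dots,X_m$ equal $L_1,\dots,L_j$, except with arbitrarily small limiting probability. Make this replacement. By (F1), the conditional expectation of $\operatorname{sgn}\sigma$ given $X_1,\dots,X_m$ has modulus
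$$\prod_{0\le i<n_m}\frac{|i-\theta|}{i+\theta}=o_P(1).$$
So we may replace $\mathbf 1_{\varsigma=a}$ by $1/2$.

By (3), $n^m\mathbb P((X_1,\dots,X_m)=x)$ is asymptotic to a continuous probability density evaluated at $x/n$, locally uniformly in the open simplex. Approximate this density times $F$ by a step function, using boxes on which the order of the coordinates is constant. The mean value estimate for $\Phi$ finishes the proof. $\square$

### 6.2. Proof of Theorem 4

Let $Q=\operatorname{lcm}\{L_i:L_i\in\mathcal A\}$. Nonzero integer multiples of $\gamma$ are Diophantine, so it suffices to show that $\mathbb E\,e(\gamma Q)\to0$.

Put
$$D'=\operatorname{lcm}\{X_i:\ i\ge3,\ X_i\in\mathcal A\}.$$
We first show that whp
$$\|q\gamma D'\|>n^{-3/2}\qquad\text{for all integers }1\le q\le e^{\sqrt\ell}.\tag{17}$$
We then obtain cancellation by varying $X_1$ with $X_1+X_2$ fixed.

Set
$$W=e^{\ell^{0.3}},\qquad Y=e^{\ell^{0.4}},\qquad\delta=W^{-1/30}.$$
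If $b$ is a positive integer with $\log b\le\ell^4$, then for every $m$,
$$\#\{1\le x\le m:\gcd(x,b)>W\}\le\delta m.\tag{18}$$
Indeed, $b$ has $O(\ell^4)$ prime factors, so
$$\sum_{g\mid b,\ g>W}\frac1g\le W^{-1/20}\prod_{p\mid b}(1-p^{-19/20})^{-1}\le W^{-1/20}e^{O(\ell^{1/5})}\le\delta.$$

**Step 1: one multiplication.** For integers $j\ge0$ define
$$R_j=e^{\ell^{0.9}}W^j,\qquad\varepsilon_j=n^{-3/2}Y^{-j/2},$$
$$\mathfrak M_j=\{\xi\in\mathbb R:\ \|q\xi\|\le\varepsilon_j\text{ for some integer }1\le q\le R_j\}.$$

*Claim.* Let $j\le\ell^2$ and $Y\le m\le n$. Let $d$ be a positive integer with $\log d\le\ell^3$ and $\gamma d\notin\mathfrak M_{j+1}$. Then at most $4\delta m$ integers $x\in[1,m]$ satisfy $\gamma\operatorname{lcm}(d,x)\in\mathfrak M_j$.

Suppose there are more, and put $\xi=\gamma d$. Discard those $x$ with $x\le\delta m$ or $\gcd(x,d)>W$. By (18), a set $\mathcal E$ of more than $2\delta m$ integers remains. Since $dx=\gcd(x,d)\operatorname{lcm}(d,x)$, each $x\in\mathcal E$ has an integer $1\le q_x\le R_j$ with
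$$\|q_xx\xi\|\le W\varepsilon_j.$$

Some $x'<x''$ in $\mathcal E$ differ by at most $1/\delta$. The integer $b_0=q_{x'}q_{x''}(x''-x')$ satisfies $\|b_0\xi\|\le2R_jW\varepsilon_j$. So we can write $\xi=a/b+\eta$ with
$$\gcd(a,b)=1,\qquad1\le b\le R_j^2/\delta,\qquad b|\eta|\le2R_jW\varepsilon_j.$$

As $\log b\le\ell^4$, (18) provides $x\in\mathcal E$ with $\gcd(x,b)\le W$. For this $x$,
$$\Big\|\frac{q_xxa}b\Big\|\le W\varepsilon_j+q_xx|\eta|\le\frac{3nWR_j^2\varepsilon_j}b<\frac1{2b}.$$
Hence $b\mid q_xx$, which gives $b\le q_xW\le R_{j+1}$. The same display gives $q_xx|\eta|<1/2$, so $q_xx|\eta|=\|q_xx\xi\|\le W\varepsilon_j$. Therefore
$$\|b\xi\|\le q_xW|\eta|\le\frac{W^2\varepsilon_j}x\le\frac{W^2\varepsilon_j}{\delta Y}\le\varepsilon_{j+1}.$$
Thus $\xi\in\mathfrak M_{j+1}$, a contradiction. The claim follows.

**Step 2: iteration.** Put $d_i=\operatorname{lcm}\{X_h:3\le h\le i,\ X_h\in\mathcal A\}$, with $d_2=1$. By (3), any set of at most $4\delta m$ values of $X_i$ has probability $O(\delta^{\min(\theta,1)})$ given $n_{i-1}=m$.

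By the claim and a union bound, whp the following implication holds for all $3\le i\le\ell^2$ and $j\le\ell^2$:
$$n_{i-1}\ge Y\ \text{ and }\ \gamma\operatorname{lcm}(d_{i-1},X_i)\in\mathfrak M_j\quad\Longrightarrow\quad\gamma d_{i-1}\in\mathfrak M_{j+1}.\tag{19}$$

Let $i_0$ be the least $i\ge2$ with $n_i<Y$. Whp $i_0\le\ell^2$. All later cycles are shorter than $Y$, so $\log(D'/d_{i_0})=O_P(\ell^{0.8})$. Whp, then, a failure of (17) implies $\gamma d_{i_0}\in\mathfrak M_0$.

Now go backwards from $i_0$, applying (19) whenever $X_i\in\mathcal A$. We obtain $\gamma\in\mathfrak M_j$ for some $j\le\ell^2$. But $\varepsilon_j\le R_j^{-\ell^{0.1}/2}$ for every $j$. For large $n$ this contradicts the Diophantine condition. So (17) holds whp.

**Step 3: a quadratic Weyl sum.** Condition on $n_2,n_3,\dots$. These determine $D'$ and $T=X_1+X_2$. We may assume that (17) holds and that $\log D'\le\ell^3$. At an arbitrarily small cost in probability, we may also assume $\eta n\le n_2\le(1-\eta)n$ for a fixed $\eta>0$.

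By (3), the conditional probability that $X_1=x$ is proportional to $1/(n-x)$ for $1\le x<T$. These probabilities are monotone and $O_\eta(1/n)$. For all but $o(n)$ values of $x$, both $x$ and $T-x$ lie in $\mathcal A$. By partial summation it suffices to show that, uniformly in $x_0<T$,
$$\sum_{1\le x\le x_0}e\big(\gamma\operatorname{lcm}(D',x,T-x)\big)=o(n).\tag{20}$$

Let $b=D'T$ and $G(g_1,g_2)=D'g_1g_2/\operatorname{lcm}(D',g_1,g_2)$, which is a divisor of $g_1g_2$. Then
$$\operatorname{lcm}(D',x,T-x)=\frac{D'x(T-x)}{G(\gcd(x,b),\gcd(T-x,b))}.$$
To check this, fix a prime. Its exponent in the ratio of product to lcm is the sum of its two smallest exponents in $D'$, $x$ and $T-x$. Both are at most its exponent in $b$, because $\gcd(x,T-x)\mid T$. So taking gcds with $b$ does not change them.

By Möbius inversion, the summand in (20) equals
$$\sum_{\substack{h_1\mid\gcd(x,b)\\h_2\mid\gcd(T-x,b)}}\ \sum_{\substack{g_1\mid h_1\\g_2\mid h_2}}\mu\Big(\frac{h_1}{g_1}\Big)\mu\Big(\frac{h_2}{g_2}\Big)\,e\Big(\frac{\gamma D'x(T-x)}{G(g_1,g_2)}\Big).$$

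Drop the terms with $\max(h_1,h_2)>W$. By (18), this affects at most $2\delta n$ values of $x$, each by at most $\tau(x)^2\tau(T-x)^2$. By Hölder's inequality and the standard bound $\sum_{x\le n}\tau(x)^8\ll n\ell^{255}$, the total error is $O(n\delta^{1/2}\ell^{128})=o(n)$.

At most $W^4$ quadruples $(g_1,g_2,h_1,h_2)$ remain. For each of them, $x$ runs over a possibly empty progression of modulus $h=\operatorname{lcm}(h_1,h_2)$. Parametrizing the progression gives a quadratic exponential sum $\mathcal S$ of length at most $n$. Its leading coefficient is $\xi=-\gamma D'v$, where $v=h^2/G(g_1,g_2)$ is a positive integer at most $W^4$.

By Dirichlet's theorem, there are coprime $a,q$ with $1\le q\le2n^{3/2}$ and $|q\xi-a|\le\min(n^{-3/2},1/q)$. By (17), $q>e^{\sqrt\ell}/W^4$. Weyl's inequality for quadratic sums [7, Ch. 8] gives
$$|\mathcal S|^2\ll(n^2/q+n+q)\log(2q).$$
So $|\mathcal S|\le ne^{-\sqrt\ell/3}$. Since $W^4e^{-\sqrt\ell/3}\to0$, this proves (20) and Theorem 4. $\square$

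## 7. Proofs of Theorems 1–3

We now allow $\lambda_1<\lambda_1'$. In that case $\Delta(\alpha,\beta)$ equals the function $\Delta$ of $S^{\lambda'}$ evaluated at the *shifted pair* $(\alpha+\varsigma/2,\beta+\varsigma/2)$.

**Proof of Theorem 1.** Fix $j$. By Lemma 11 and Weyl's criterion, the vector $(L_i\alpha,L_i\beta)_{i\le j}$ is asymptotically uniform modulo $1$ and asymptotically independent of $(P_i)_{i\le j}$. The same holds for the shifted pair, by splitting according to $\varsigma$.

Also $\sum_{i>j}P_i^{k-1}\le1-\Sigma_j$, which tends to $0$ in probability as $n\to\infty$ and then $j\to\infty$. Proposition 8(a) now gives the first limit.

For the second, note that $\|\sum_iP_i^{k-1}B_{L_i}\|_\infty=\sum_iP_i^{k-1}$, as one sees by taking $\beta=0$ and $\alpha\uparrow0$. $\square$

**Proof of Theorem 3.** Whenever $(\star)$ holds, $\operatorname{Disc}=(1+o_P(1))A/Q$.

(a) We have $\sum_{i\ge2}P_i^{k-1}\le P_2^{k-2}=o_P(P_1^{k-1})$. So Proposition 8(a) gives $(\star)$ with $Q=L_1$ and $A=P_1^k$.

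(b) This follows from Proposition 8(b) and (5).

(c) Put $y=w\ell=ne^{-t}$. By (10), Lemma 6 with $I=I'=(y,n]$, and (F3),
$$\log(1/\operatorname{Disc})=\sum_{y<a\le n}Z_a\log a+O_P(\ell+t\log t).$$
The Poisson sum has mean $\frac\theta2(\ell^2-(\ell-t)^2)+O(1)$. Its variance is
$$\tfrac\theta3\big(\ell^3-(\ell-t)^3\big)+O(1)\asymp\ell^2t.$$
Its jumps are at most $\ell=o(\ell\sqrt t)$, so it is asymptotically normal. The error term is $o_P(\ell\sqrt t)$, since $t\to\infty$ and $t\le\ell$.

(d) This is the last assertion of Proposition 9. $\square$

**Proof of Theorem 2.** By passing to subsequences, assume $k/\ell\to c\in[0,\infty]$. In each case $(\star)$ holds. So $\Delta/\operatorname{Disc}=B_Q+o_P(1)$, where $B_Q$ is evaluated at the original or the shifted pair. It suffices to show that $Q$ times this pair is asymptotically uniform on $(\mathbb R/\mathbb Z)^2$.

If $c=0$, then $Q=L_1$, and Lemma 11 applies.

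If $0<c<\infty$, then $Q=\operatorname{lcm}(L_1,\dots,L_J)$. For a large fixed $j$, except with arbitrarily small limiting probability, $J$ is the maximizer of $c\log\Sigma_h-h$ over $h\le j$. The indicator that this maximizer equals a given $h$ is an almost everywhere continuous function of $P_1,\dots,P_j$. So Lemma 11 applies again. These two cases use only the independence of $(\alpha,\beta)$.

If $c=\infty$, then $w\ell=o(n)$. Apply Theorem 4 to every nonzero integer combination of $\alpha$ and $\beta$. The shift has no effect, because $Q$ is even whp by Lemma 7.

Finally, suppose $k/\ell\to\infty$. We show that independence does not suffice. For $j\ge1$, let $\mathcal O_j$ be the interior of the set of pairs $0<\alpha<\beta<1$ such that
$$\mathbb P\big(|B_Q(\alpha,\beta)|>1/j\big)<1/j\quad\text{for some }n>j.$$
Let $(\alpha_0,\beta_0)$ be a rational pair. By Lemma 7, $Q\alpha_0$ and $Q\beta_0$ are integers whp, and always $Q\le n!$. So for large $n$, the set $\mathcal O_j$ contains all pairs with
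$$0<\alpha-\alpha_0<\frac1{j\,n!},\qquad0<\beta-\beta_0<\frac1{j\,n!}.$$
Thus $\mathcal O_j$ is open and dense. The independent pairs form a residual set, so by Baire's theorem $\bigcap_j\mathcal O_j$ contains an independent pair. For that pair, $\Delta/\operatorname{Disc}\to0$ in probability along a subsequence. $\square$
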